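\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
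\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Automorphisms of quantum Schubert cells]
{The Johnson--Melikyan conjecture and automorphisms of quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group of the quantum Schubert cell algebra $\UU^+[w]$ for every element $w$ of a finite Weyl group with connected support, over any field and for any $q$ that is not a root of unity. In particular we prove the Johnson--Melikyan conjecture on quantized nilradicals, which contains the Launois--Lenagan and Andruskiewitsch--Dumas conjectures. The proof rests on a rigidity theorem for arbitrary isomorphisms of symmetric quantum nilpotent algebras, which needs no grading or saturation hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Quantized coordinate rings usually have far fewer automorphisms than their commutative limits, but it is seldom easy to show that the visible ones are all there are. Yakimov did this for two families of unbounded Gelfand--Kirillov dimension. In \cite{Y1} he proved the Andruskiewitsch--Dumas conjecture \cite{AD} for $\UU_q^+(\g)$. In \cite{Y2} he proved the Launois--Lenagan conjecture \cite{LaL1}, which says that $\Aut R_q[M_n]\cong(\KK^*)^{2n-1}\rtimes\ZZ_2$ for square quantum matrices of size $n>1$. Both families consist of quantum Schubert cell algebras $\UU^+[w]$, and Johnson and Melikyan proposed a common generalization.

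Let $\KK$ be a field, $q\in\KK^*$ not a root of unity, and $\g$ a finite dimensional simple Lie algebra. A nonempty set $J$ of simple roots determines the \emph{quantized nilradical} $\UU_q(\mathfrak n_J)=\UU^+[w_J]$. Here $w_J$ is the Weyl group element whose inversions are the positive roots that involve a root from $J$.

\begin{conjecture}[Johnson--Melikyan, \cite{JM}]\label{conj}
Let $\g$ have rank $r>1$, and let $\Gamma_J$ be the group of Dynkin diagram automorphisms preserving $J$. Then
\[
\Aut\UU_q(\mathfrak n_J)\cong(\KK^*)^r\rtimes\Gamma_J,
\]
unless $\g=\mathfrak{sl}_4$ and $J=\{\al_1\}$ or $\{\al_3\}$.
\end{conjecture}

The theorem of \cite{Y2} is the case $\g=\mathfrak{sl}_{2n}$, $J=\{\al_n\}$, and that of \cite{Y1} is the case of all simple roots. The conjecture was also known for quantum affine spaces \cite{ACh}, rectangular quantum matrices \cite{LaL1} and quantum Euclidean spaces \cite{GY2}. Johnson and Melikyan proved it for types $F_4$ and $G_2$, for quantum symmetric matrices and for one case in type $B_6$, and they asked for $\Aut\UU^+[w]$ in general. The strongest general tool so far is a theorem of Goodearl and Yakimov \cite[Theorem 4.2]{GY2}: a unipotent automorphism of a connected graded, saturated, symmetric quantum nilpotent algebra is the identity on a large subalgebra, the core. Derivations of such algebras are studied in \cite{LLO}.

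We prove Conjecture \ref{conj} as a consequence of the following results.
\begin{enumerate}
\item Every isomorphism of symmetric quantum nilpotent algebras maps the generators of the core to torus eigenvectors (Theorem \ref{rigid}). No unipotence, grading or saturation is assumed. For multiparameter quantum matrices this removes the torsion-freeness hypothesis from Jin's recent computation of the automorphism group \cite{Ji}, provided that $\lambda$ is not a root of unity (Corollary \ref{matrices}).
\item If $w$ and $w'$ have no free letters (see \S\ref{setup}), every isomorphism $\UU^+[w]\to\UU^+[w']$ is a torus element followed by an isomorphism of Dynkin diagrams taking $w$ to $w'$ (Theorem \ref{iso}). This holds for symmetrizable Kac--Moody algebras as well.
\item In finite type, for any $w$ of length $>1$ with connected support, $\Aut\UU^+[w]$ is generated by the torus, diagram automorphisms fixing $w$, and explicit additive subgroups (Theorem \ref{main}). For certain $w$ in types $B_r$ and $G_2$ the diagram has to be replaced by $A_r$.
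\end{enumerate}
The hypothesis on $q$ cannot be dropped \cite{GL}. Without connectedness, (3) would include the commutative polynomial rings, such as $\UU^+[s_1s_3s_5]$ in type $A_5$. In infinite type one finite group is left undetermined in some cases; see Remark \ref{left}.

The idea of studying automorphisms inside quantum tori comes from \cite{Y1,Y2}, and that of using several tori at once from \cite{GY2}. Leading terms of quasi-commuting elements were used earlier in \cite{ADu,Ar}. The new step is to look at the conjugates $\phi^{-1}h\phi$ of torus elements instead of at $\phi$ itself. These conjugates preserve a large family of valuations, which makes completions unnecessary. Section \ref{prelim} collects background, Section \ref{nilp} proves (1), and Section \ref{schub} proves (2), (3) and the conjecture.

\section{Quantum tori and quantum nilpotent algebras}\label{prelim}

\subsection{}\label{tori}
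Let $\TT$ be a quantum torus over $\KK$. It has a basis of monomials $Y^a$, $a\in L=\ZZ^N$, with $Y^aY^b=\Omega(a,b)Y^bY^a$ for an alternating bicharacter $\Omega$. Its center is spanned by the $Y^a$ with $a\in\rad\Omega$. Put
\[
L_0=\{a\in L\mid ma\in\rad\Omega\text{ for some }m>0\},\qquad \ol L=L/L_0 .
\]
The group $\ol L$ is free abelian and grades $\TT$. The component $\TT_0$ is spanned by the monomials having a central power, and $\TT_{\bar a}=\TT_0Y^a$.

Choose a total group order on $\ol L$. For $0\ne u\in\TT$ let $v(u)$ be the largest degree occurring in $u$. Since $\TT$ is a domain, $v$ extends to a valuation $\Fract(\TT)^*\to\ol L$, written with the convention $v(u+u')\le\max\{v(u),v(u')\}$. We call these valuations \emph{standard}.

Refine the order to a total group order on $L$. Taking leading terms is multiplicative, so it extends to a homomorphism from $\Fract(\TT)^*$ to the group of nonzero scalar multiples of monomials. Let $\tilde v(u)\in L$ be the exponent of the leading term of $u$. It lifts $v(u)$, and for nonzero $u,u'$ and $c\in\KK^*$,
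\begin{equation}\label{lead}
uu'=cu'u\quad\Longrightarrow\quad c=\Omega(\tilde v(u),\tilde v(u')).
\end{equation}

\begin{lemma}\label{alg}
A standard valuation vanishes on every nonzero element of $\Fract(\TT)$ that is algebraic over the center.
\end{lemma}

\begin{proof}
If $u$ is central, then $\tilde v(u)\in\rad\Omega$ by \eqref{lead}, so $v(u)=0$. In a nontrivial relation $\sum c_iu^i=0$ with central coefficients, two nonzero terms have the same value. Hence $(i-j)v(u)=0$ for some $i\ne j$.
\end{proof}

\subsection{}\label{cgl}
Let $R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$, and write $R_{[j,k]}$ for the subalgebra generated by $x_j,\dots,x_k$. Assume that $\sigma_k(x_j)=\lambda_{kj}x_j$ for $j<k$, and put $\lambda_{jk}=\lambda_{kj}^{-1}$ and $\lambda_{kk}=1$. Let $\HH$ be the group of all automorphisms of $R$ that rescale $x_1,\dots,x_N$. One calls $R$ a \emph{symmetric quantum nilpotent algebra}, or symmetric CGL extension, if for every $k$:
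\begin{itemize}
\item $\delta_k$ is locally nilpotent and $\delta_k(x_j)\in R_{[j+1,k-1]}$ for $j<k$;
\item there are $h_k,h_k^*\in\HH$ with $h_k(x_j)=\lambda_{kj}x_j$ for $j<k$ and $h^*_k(x_j)=\lambda_{kj}x_j$ for $j>k$, whose eigenvalues on $x_k$ are not roots of unity.
\end{itemize}
Then $\HH$ is a torus \cite[Theorem 1.3]{GY1}. The words \emph{homogeneous} and \emph{weight} refer to the grading $R=\bigoplus R_\mu$ by its character lattice. Since $R$ is a domain and the lattice is orderable, factors of nonzero homogeneous elements are homogeneous.

The monomials $x^m=x_1^{m_1}\cdots x_N^{m_N}$ form a basis of $R$, and leading exponents for the reverse lexicographic order are additive. So the units of $R$ are scalars and each $x_k$ is irreducible. A \emph{prime} element is a nonzero normal element $p$ such that $R/pR$ is a domain. We use the following facts.
\begin{itemize}
\item[(C1)] Up to scalars there are finitely many homogeneous primes. They commute with each $x_j$ up to a scalar, and each homogeneous normal element is a scalar times a product of them. A generator $x_i$ is prime if and only if $x_ix_j=\lambda_{ij}x_jx_i$ for all $j$ \cite[Theorem 2.5, Propositions 2.1 and 2.6]{GY2}.
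\item[(C2)] For each $k$ there is a quantum torus $\TT^{(k)}$ with $R\subset\TT^{(k)}\subset\Fract(R)$. Its generators are homogeneous elements of $R$, and up to scalars they include $x_k$ and all homogeneous primes. Its center is spanned by Laurent monomials in the homogeneous primes \cite[Propositions 2.7, 2.10 and 2.13]{GY2}.
\item[(C3)] The $\HH$-invariant central elements of $\Fract(R)$ are scalars \cite[Theorem II.6.4]{BG}.
\item[(C4)] We have $R_{[j,N]}=R_{[j+1,N]}[x_j;h_j^*,\delta_j^*]$ with $\delta_j^*$ locally nilpotent \cite[Proposition 2.13]{GY2}.
\end{itemize}
By (C2), the subalgebra $S:=\TT^{(k)}_0$ does not depend on $k$. It is spanned by the Laurent monomials in the homogeneous primes that have a central power. We have $x_jS=Sx_j$ for all $j$. By (C3), non-proportional monomials of $S$ have distinct weights.

Call $x_i$ \emph{free} if it is prime and occurs in no monomial of any $\delta_k(x_j)$. The other generators generate the \emph{core} $C$ of $R$, introduced in \cite{GY2}. The algebra $R$ is obtained from $C$ by adjoining the free generators as skew polynomial variables without derivations. In particular, rescaling a single free generator defines an element of $\HH$.

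\section{Automorphisms of quantum nilpotent algebras}\label{nilp}

\subsection{}
The following theorem is proved in \S\ref{rigidproof}. Primed symbols refer to $R'$.

\begin{theorem}\label{rigid}
Let $R$ and $R'$ be symmetric quantum nilpotent algebras.

{\rm(a)} If $\phi\colon R\to R'$ is an isomorphism, then $\phi(x_k)$ is homogeneous for every generator $x_k$ that is not free, and $\phi(C)=C'$.

{\rm(b)} If $R$ has no free generators, then $\HH$ is normal in $\Aut R$. If moreover $R$ has a connected $\NN$-grading in which the $x_k$ are homogeneous, then $\HH$ has finite index in $\Aut R$.
\end{theorem}

Call an isomorphism $\phi\colon R\to R'$ \emph{homogeneous} if all $\phi(x_k)$ are homogeneous. Then $\phi^{-1}\HH'\phi\subseteq\HH$, so there is a surjective homomorphism $f$ of character lattices with $\phi(R_\mu)\subseteq R'_{f\mu}$. If $R=R'$, or if $\phi^{-1}$ is also homogeneous, then $f$ is bijective and $\phi(R_\mu)=R'_{f\mu}$.

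\subsection{}
The next proposition takes the place of the rigidity theorem of \cite{Y1}.

\begin{proposition}\label{val}
Let $\TT,\TT'$ be quantum tori, $\xi\colon\Fract(\TT')\to\Fract(\TT)$ a $\KK$-algebra isomorphism, and $v$ a standard valuation for $\TT$. There is an injective homomorphism $A\colon\ol{L'}\to\ol L$ such that
\[
v\xi(u)=\max\{A(\bar a)\mid u_{\bar a}\ne0\}\qquad\text{for }0\neq u=\sum u_{\bar a}\in\TT'.
\]
In particular, $v\xi h=v\xi$ for every automorphism $h$ of $\TT'$ that rescales the monomials.
\end{proposition}

\begin{proof}
The algebra $\TT'_0$ is a free module of finite rank over the center of $\TT'$. By Lemma \ref{alg}, $v\xi$ vanishes on $\TT'_0\setminus\{0\}$. Hence it is constant on each $\TT'_{\bar a}\setminus\{0\}$, and its value $A(\bar a)$ is additive in $\bar a$.

Suppose that $A(\bar a)=0$. Then $m\tilde v\xi(Y'^a)\in\rad\Omega$ for some $m>0$, and \eqref{lead} gives
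\[
\Omega'(ma,b)=\Omega\bigl(m\tilde v\xi(Y'^a),\tilde v\xi(Y'^b)\bigr)=1\qquad\text{for all }b\in L'.
\]
So $\bar a=0$, and $A$ is injective. The components of $u$ therefore have distinct values, which proves the formula. Finally, $h$ does not change the set of nonzero components of $u$.
\end{proof}

\subsection{}\label{rigidproof}
\emph{Proof of Theorem \ref{rigid}.} (a) Fix $h\in\HH'$ and put $\psi=\phi^{-1}h\phi\in\Aut R$. We show that $\psi$ rescales every non-free generator. As $h$ is arbitrary, this gives the first claim.

Apply Proposition \ref{val} to $\xi=\phi^{-1}$, with $\TT=\TT^{(k)}$ and with any torus from (C2) for $R'$. It gives $v\psi=v$ for every standard valuation $v$ of $\TT^{(k)}$. Using an order and its opposite, we see that the largest and the smallest $\ol L$-degree occurring in $\psi(x_k)$ both equal the degree of $x_k$. The same holds for $\psi^{-1}$. Thus, for every $k$,
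\begin{equation}\label{z}
\psi(x_k)=z_kx_k,\qquad\psi^{-1}(x_k)=z'_kx_k,\qquad z_k,z_k'\in S .
\end{equation}

Suppose that $x_k$ is not prime. Being irreducible, it lies in no ideal $pR$ with $p$ prime. Write $z_k=e^{-1}n$, where $n\in R$ and $e$ is a product of homogeneous primes. Then $nx_k=e\psi(x_k)$. The leftmost prime factor of $e$ divides $nx_k$, hence divides $n$, and can be cancelled. Repeating this gives $z_k\in R$, and in the same way $z_k'\in R$. Now $x_k=\psi(z_k')z_kx_k$, so $z_k$ is a unit of $R$, that is, a scalar.

Suppose next that $x_i$ is prime but not free. It occurs in some
\[
\delta_k(x_j)=x_kx_j-\lambda_{kj}x_jx_k=\sum_m c_mx^m,\qquad c_m\ne0 .
\]
By (C1), $x_j$ and $x_k$ are not prime, so $\psi$ multiplies $\delta_k(x_j)$ by a scalar $c$. By \eqref{z}, $\psi(x^m)=t_mx^m$ with $t_m\in S$. Hence
\[
\sum_m c_m(t_m-c)x^m=0 .
\]
The $x^m$ in this sum have the same weight, whereas the basis monomials of $S$ have distinct weights. So the equation splits into one $\KK$-linear relation among the $x^m$ for each basis monomial of $S$, and it follows that $t_m=c$ for all $m$. Since $h$ was arbitrary, each $\phi(x^m)$ is homogeneous. For a suitable $m$ it has $\phi(x_i)$ as a factor, so $\phi(x_i)$ is homogeneous too.

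It remains to compare the cores. A homogeneous element of $R'$ is an element of $C'$ times a monomial in the free generators. If $x_k$ is not prime, then $\phi(x_k)$ is irreducible and not prime, so it lies in $C'$. In the previous paragraph, take for $h$ a rescaling of the free generators of $R'$. Then $c=1$, so $h$ fixes $\phi(x^m)$. Therefore $\phi(x^m)$ lies in $C'$, and so do its factors. Thus $\phi(C)\subseteq C'$, and equality follows by symmetry.

(b) By (a), every $\phi\in\Aut R$ is homogeneous, so $\HH$ is normal. In the graded case the weight spaces are finite dimensional, and the monoid of weights is generated by its finitely many irreducible elements. The map $f$ permutes these. So the group $G$ of automorphisms with $f=\mathrm{id}$ has finite index.

Let $v$ be a standard valuation for $\TT^{(k)}$ and let $\phi\in G$. By Proposition \ref{val}, $v\phi$ is determined by the values of $v$ on the images under $\phi$ of the generators of $\TT^{(k)}$. These images lie in fixed finite dimensional spaces, on which $v$ takes finitely many values. Hence the $G$-orbit of $v$ is finite. It follows that a subgroup of finite index in $G$ fixes, for every $k$, the valuations given by one order and by its opposite. An element $\phi$ of this subgroup satisfies $\phi(x_k)\in Sx_k$, as in \eqref{z}. Comparing weights gives $\phi(x_k)\in\KK^*x_k$, so $\phi\in\HH$. \qed

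\subsection{}
Let $n\ge2$, $\lambda\in\KK^*$, and let $\mathbf p=(p_{ij})$ be multiplicatively skew-symmetric. The multiparameter quantum matrix algebra $\mathcal O_{\lambda,\mathbf p}(M_n)$ has generators $x_{ij}$, $1\le i,j\le n$, and relations
\[
x_{lm}x_{ij}=\begin{cases}
p_{li}p_{jm}x_{ij}x_{lm}+(\lambda-1)p_{li}x_{im}x_{lj},&l>i,\ m>j,\\
\lambda p_{li}p_{jm}x_{ij}x_{lm},&l>i,\ m\le j,\\
p_{jm}x_{ij}x_{lm},&l=i,\ m>j.
\end{cases}
\]

\begin{corollary}\label{matrices}
If $\lambda$ is not a root of unity and $\mathbf p$ is arbitrary, then every automorphism of $\mathcal O_{\lambda,\mathbf p}(M_n)$ permutes the lines $\KK x_{ij}$.
\end{corollary}

\begin{proof}
With the generators in lexicographic order, this is a symmetric quantum nilpotent algebra, and $\HH\cong(\KK^*)^{2n-1}$ rescales rows and columns. The only prime generators are $x_{1n}$ and $x_{n1}$, and both occur in the relation between $x_{11}$ and $x_{nn}$. So every automorphism is homogeneous, and it permutes the irreducible elements of the monoid of weights. The corresponding weight spaces are the lines $\KK x_{ij}$.
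\end{proof}

For $\lambda^2\ne1$, Jin \cite[Theorem 1.1]{Ji} showed that the group of graded automorphisms is $\HH\rtimes\ZZ_2$, with $\ZZ_2$ acting by transposition, if $\lambda p_{ij}^2=1$ for all $i>j$, and is $\HH$ otherwise. Under the hypothesis of Corollary \ref{matrices}, this is the whole automorphism group.

\section{Automorphisms of quantum Schubert cells}\label{schub}

\subsection{}\label{setup}
Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\al_i$ and fundamental weights $\om_i$, $i\in I$. Let $Q$ be the root lattice and $P^+=\bigoplus\NN\om_i$. Fix an invariant form with $(\al_i,\al_i)/2\in\ZZ_{>0}$. If $\g$ is finite dimensional, $\KK$ is any field and $q\in\KK^*$ is not a root of unity. Otherwise we take $\KK=\mathbb Q(q)$. We follow the conventions of \cite{Ja} for $\UU_q(\g)$ and the Lusztig automorphisms $T_i$.

Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression. After passing to a subdiagram, \emph{we assume that every letter $i\in I$ occurs in it}. Put
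\[
\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k},\qquad x_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),\qquad\Phi=\{\be_1,\dots,\be_N\}.
\]
Then $\Phi$ is the set of positive roots that $w^{-1}$ makes negative. The algebra $R=\UU^+[w]$ generated by the $x_k$ does not depend on the reduced expression. We use two known facts; see \cite[Theorems 9.1 and 9.5]{GY3} for finite type and \cite{GY4} in general.
\begin{itemize}
\item[(S1)] $R$ is a symmetric quantum nilpotent algebra. It is $Q$-graded with $\wt x_k=\be_k$, and $x_jx_k-q^{(\be_j,\be_k)}x_kx_j\in R_{[j+1,k-1]}$ for $j<k$.
\item[(S2)] $\delta_k=0$ if and only if $k$ is the first occurrence of the letter $i_k$. Up to scalars, the homogeneous primes are elements $D_i$, $i\in I$, with leading terms $\prod_{i_k=i}x_k$. They satisfy
\[
\wt D_i=(1-w)\om_i,\qquad D_iu=q^{((1+w)\om_i,\mu)}uD_i\quad\text{for }u\in R_\mu .
\]
\end{itemize}
In particular, $x_k$ is prime exactly when its letter occurs once. The roots at the first occurrences of the letters form a basis of $Q$. An element of $\HH$ that fixes the corresponding $x_k$ fixes all generators, by (S2) and induction on $k$. Hence $\HH=\Hom(Q,\KK^*)$.

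For $\nu=\sum\nu_i\om_i\in P^+$ put $D_\nu=\prod_iD_i^{\nu_i}$, in a fixed order. Let $\chi_\nu$ be the functional $((1+w)\nu,\,\cdot\,)$ on $Q$.

Call a letter $i$ \emph{free} if it occurs exactly once and no neighbor of $i$ in the Dynkin diagram occurs on both sides of it. This property is unchanged by braid moves, so it depends only on $w$. If $i=i_k$ is free, we also call $\be_k$ free. In that case $D_i=x_k$, and Lemma \ref{free} will show that $x_k$ is a free generator.

We need two kinds of maps besides $\HH$. First, let $\pi\colon I\to I'$ be a bijection onto the index set of a second algebra $\g'$, with $(\al'_{\pi i},\al'_{\pi j})=(\al_i,\al_j)$. We call $\pi$ a \emph{diagram isomorphism}. The map $E_i\mapsto E'_{\pi i}$ gives an isomorphism $\Theta_\pi\colon\UU^+[w]\to\UU^+[\pi(w)]$. Let $\Gamma_w$ be the group of diagram automorphisms with $\pi(w)=w$.

Second, call $(i,\nu)\in I\times P^+$ an \emph{elementary pair} if $i$ is free, $\nu_i=0$ and $\chi_\nu=\chi_{\om_i}$. Then $D_\nu$ does not involve the free generator $D_i$, and it commutes with the other generators in the same way as $D_i$. So for $c\in\KK$ there is an \emph{elementary automorphism}
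\[
\varepsilon_{i,\nu}(c)\colon D_i\mapsto D_i+cD_\nu
\]
fixing the other $x_k$. These are analogues of the root subgroups of Cox rings \cite{Co}. For $w=s_1s_2s_3$ in type $A_3$, the pair $(2,\om_1+\om_3)$ gives the automorphisms found in \cite{ACh}.

\begin{theorem}\label{iso}
Assume that $w$ and $w'$ have no free letters. Every isomorphism $\UU^+[w]\to\UU^+[w']$ is uniquely of the form $\Theta_\pi h$, where $h\in\HH$ and $\pi$ is a diagram isomorphism with $\pi(w)=w'$. In particular, $\Aut\UU^+[w]=\HH\rtimes\Gamma_w$.
\end{theorem}

Call $w$ \emph{exceptional} if $\g$ has type $B_r$ $(r\ge2)$ or $G_2$ and the letter of its unique short simple root is free.

\begin{theorem}\label{main}
Let the Dynkin diagram be connected, with $|I|\ge2$. Assume either that $\g$ is finite dimensional and $w$ is not exceptional, or that the free roots all have the same length. Then $\Aut\UU^+[w]$ is generated by $\HH$, $\Gamma_w$ and the elementary automorphisms. It equals $\HH\rtimes\Gamma_w$ if and only if there are no elementary pairs.
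\end{theorem}

The exceptional cases reduce to type $A$. Let $\al_r$ be the short simple root. Then $w=s_ru$ or $w=us_r$, where $u$ involves only the long simple roots, which form a diagram of type $A_{r-1}$. Thus $R\cong\UU^+[u][x;\sigma]$, where $\sigma$ acts in weight $\mu$ by $q^{-(\al_r,\mu)}$ or by $q^{-(\al_r,u^{-1}\mu)}$, respectively. These scalars do not involve $(\al_r,\al_r)$, and $(\al_{r-1},\al_r)=-(\al_{r-1},\al_{r-1})/2$. Making $\al_r$ long therefore identifies $R$ with the algebra of the same word in type $A_r$, to which Theorem \ref{main} applies.

\begin{corollary}\label{JM}
Conjecture \ref{conj} is true.
\end{corollary}

Theorem \ref{iso} is proved in \S\ref{homog}, and the other two statements in \S\ref{final}.

\subsection{}
We begin with three lemmas on roots.

\begin{lemma}\label{free}
The following are equivalent: {\rm(a)} the letter $i_k$ is free; {\rm(b)} $\be_k$ is not in the span of the other roots in $\Phi$; {\rm(c)} $x_k$ is a free generator. If they hold, there is a homomorphism $\ell\colon Q\to\ZZ$ with $\ell(\be_k)=1$ and $\ell(\be_j)=0$ for $j\ne k$.
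\end{lemma}

\begin{proof}
Assume (a), and write $w=us_iv$ with $i=i_k$. Define $\ell'$ on $Q$ by $\ell'(\al_i)=1$, by $\ell'(\al_j)=0$ for the letters $j$ of $u$, and by $\ell'(s_i\al_j)=0$ for the letters $j$ of $v$. This is consistent, because $s_i\al_j=\al_j$ if $j$ occurs in both. Then $\ell=\ell'u^{-1}$ has the stated values, and (b) follows.

If $a<b$ are consecutive occurrences of a letter $j$, expanding $\be_b$ one reflection at a time gives
\[
\be_a+\be_b=-\sum_{a<c<b}\langle\al_{i_c}^\vee,\al_j\rangle\,\be_c .
\]
If $i_k$ is not free, one of these relations involves $\be_k$. So (b) implies (a).

Given $\ell$, the $\ell$-degree of $x^m$ is $m_k$. Hence, for $j<l$, the element $\delta_l(x_j)\in R_{[j+1,l-1]}$ vanishes if $k\in\{j,l\}$ and does not involve $x_k$ otherwise. This is (c). Finally, if (c) holds, then multiplying $x_k$ alone by $q$ defines an element of $\Hom(Q,\KK^*)$, which gives (b).
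\end{proof}

For $\varnothing\ne J\subseteq I$, let $\Phi_J$ be the set of positive real roots whose support meets $J$. Write $\Phi_j=\Phi_{\{j\}}$. If the diagram is connected, each $\Phi_j$ spans $Q\otimes\mathbb Q$, as one sees by reflecting $\al_j$ along shortest paths.

\begin{lemma}\label{nil}
Let $\g$ be finite dimensional and simple of rank $r\ge2$. If some $\be\in\Phi_J$ is not in the span of $\Phi_J\setminus\{\be\}$, then $\g$ has type $A_r$ and $J=\{1\}$ or $\{r\}$.
\end{lemma}

\begin{proof}
Let $j\in J$. Since $\Phi_j$ spans, $\be\in\Phi_j$. Let $B$ be the set of roots in $\Phi_j$ that are not in the span of the other roots in $\Phi_j$. It contains $\be$. The reflections $s_i$, $i\ne j$, preserve $B$ and $\Phi_j\setminus B$, so the sum of each set is a multiple of $\om_j$. If both sets were nonempty, we would get a linear relation involving $\be$. Hence $\Phi_j=B$ is linearly independent.

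There is a chain of roots in $\Phi_j$ from $\al_j$ to the highest root $\theta$, with one root of each height. So $\theta$ has height at most $r$, and $\g$ has type $A_r$. Then $|\Phi_j|=j(r+1-j)\le r$ gives $j\in\{1,r\}$. If $J=\{1,r\}$, then $\be\in\Phi_1\cap\Phi_r=\{\theta\}$. But $\theta=\al_1+(\theta-\al_1)$ is a sum of two other roots in $\Phi_J$.
\end{proof}

\begin{lemma}\label{center}
If the diagram is connected, $|I|\ge2$, and $w$ has a free letter, then $\chi_\nu\ne0$ for all nonzero $\nu\in P^+$.
\end{lemma}

\begin{proof}
Suppose that $\chi_\nu=0$, and let $J=\{j\mid\nu_j>0\}$. For $\ga\in\Phi_J$ we have $(\nu,w^{-1}\ga)=-(\nu,\ga)<0$. Hence $\Phi_J\subseteq\Phi$. For $j\in J$, the group generated by the $s_i$ with $i\ne j$ permutes the finite spanning set $\Phi_j$, so it is finite. There are thus only finitely many real roots, and $\g$ is finite dimensional.

Since $\Phi_J$ spans, a free root lies in $\Phi_J$ by Lemma \ref{free}, and Lemma \ref{nil} applies to it. So $\nu$ is a multiple of $\om_1$ or $\om_r$ in type $A_r$, $r\ge2$. Such a weight is not conjugate to its negative, which contradicts $w\nu=-\nu$.
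\end{proof}

\subsection{}
We now recover the invariant form from the ring structure. For $x=x_j$, let $\Ad x$ denote conjugation $u\mapsto xux^{-1}$ on $\Fract(R)$. We will see that each $u\in R$ is a sum of eigenvectors of $\Ad x$ with eigenvalues in $q^{\ZZ}$. Let $\Sp(x,u)$ be the set of $e\in\ZZ$ such that $u$ has a nonzero component with eigenvalue $q^e$. The extreme elements of these sets play a role similar to that of the invariants $\Lambda$ of \cite{KKKO}.

\begin{proposition}\label{spec}
{\rm(a)} For $j\ne k$,
\[
(\be_j,\be_k)=-\min\{\max\Sp(x_j,x_k),\ \max\Sp(x_k,x_j)\}.
\]
{\rm(b)} If $x_j$ is not prime, then $(\be_j,\be_j)$ is the least positive difference between two elements of a set $\Sp(x_j,u)$ with $u\in R$ homogeneous.
\end{proposition}

\begin{proof}
Put $x=x_j$ and $\be=\be_j$. For $k>j$ let $y_m=(\delta_j^*)^m(x_k)$, and let $n$ be maximal with $y_n\ne0$; it exists by (C4). Then
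\[
(\Ad x)(y_mx^{-m})=q^{(\be,\be_k+m\be)}y_mx^{-m}+y_{m+1}x^{-m-1}.
\]
The vectors $y_mx^{-m}$, $0\le m\le n$, are linearly independent. On their span, $\Ad x$ has distinct eigenvalues and $x_k$ is a cyclic vector. The same argument with $\delta_j$ applies for $k<j$. Therefore
\begin{equation}\label{string}
\Sp(x_j,x_k)=\bigl\{\pm\bigl((\be,\be_k)+m(\be,\be)\bigr)\bigm|0\le m\le n\bigr\},
\end{equation}
with the sign $+$ for $k>j$ and $-$ for $k<j$. Here $n=n(j,k)$ is positive exactly when $x_jx_k\neq\lambda_{jk}x_kx_j$. Products of eigenvectors are eigenvectors, so $\Sp(x,u)$ is defined for all $u\in R$.

(b) Since $(\be,\be)$ divides $2(\be,\be_k)$, all elements of $\Sp(x,x_k)$ are congruent to $(\be,\be_k)$ modulo $(\be,\be)$. This also holds for $k=j$. So for $u\in R_\mu$, all elements of $\Sp(x,u)$ are congruent to $(\be,\mu)$. If $x$ is not prime, then by (C1) and \eqref{string} the difference $(\be,\be)$ is attained for some $u=x_k$.

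(a) Let $j<k$. By \eqref{string}, $\max\Sp(x_k,x_j)=-(\be_j,\be_k)$. We must show that $\max\Sp(x_j,x_k)\ge-(\be_j,\be_k)$. Applying $(T_{i_1}\cdots T_{i_{j-1}})^{-1}$, we may assume that $j=1$. Then $x=E_i$ and $\be=\al_i$ for $i=i_1$.

There is a linear map $\partial$ on $\UU_q^+(\g)$ with $\partial(E_l)=\delta_{il}$ and
\[
\partial(uu')=\partial(u)u'+q^{(\be,\wt u)}u\,\partial(u')
\]
for homogeneous $u,u'$; see \cite[6.15]{Ja} and \cite[1.2.13]{Lu}. Put $t=q^{(\be,\be)}$. For homogeneous $u\ne0$, let $m(u)$ be maximal with $\partial^{m(u)}u\ne0$, and put $u^\flat=\partial^{m(u)}(u)/(m(u))_t!$. Here $(m)_t!=\prod_{a=1}^m(1+t+\dots+t^{a-1})\ne0$. The $t$-Leibniz formula
\[
\partial^n(uu')=\sum_{a=0}^n\binom na_tq^{(n-a)(\be,\,\wt u-a\be)}\partial^a(u)\,\partial^{n-a}(u')
\]
gives $m(uu')=m(u)+m(u')$ and
\[
(uu')^\flat=q^{m(u')(\be,\,\wt u-m(u)\be)}u^\flat u'^\flat .
\]
Set $m=m(x_k)$ and $e=-(\be,\be_k)+m(\be,\be)$. It follows that $m(x^ax_kx^b)=m+a+b$ and $(x^ax_kx^b)^\flat=q^{-be}x_k^\flat$.

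Let $P(X)=\sum_{a=0}^sc_aX^a$ be the minimal polynomial of $\Ad x$ on $x_k$, so that $\sum_ac_ax^ax_kx^{s-a}=0$. Applying $\partial^{m+s}$ gives $P(q^e)=0$. Thus $e\in\Sp(x,x_k)$, and $e\ge-(\be,\be_k)$.
\end{proof}

\subsection{}\label{homog}
The set $\Phi$ spans a pointed polyhedral cone. Call $\be_k$ \emph{extremal} if it spans an extremal ray. The extremal roots span $Q\otimes\mathbb Q$ and include the free roots. If $\be_k$ is extremal, then $R_{\be_k}=\KK x_k$, and the weights of $R$ on its ray are the elements of $\NN\be_k$.

\begin{proposition}\label{hom}
Let $\phi\colon\UU^+[w]\to\UU^+[w']$ be a homogeneous isomorphism whose map $f\colon Q\to Q'$ is bijective.

{\rm(a)} The map $f$ sends the extremal roots of $w$ onto those of $w'$. For extremal $\be,\ga$ we have $(f\be,f\ga)=(\be,\ga)$, except possibly when $\be=\ga$ is free.

{\rm(b)} If $f$ is an isometry, then $\phi=\Theta_\pi h$ with $h\in\HH$ and $\pi(w)=w'$.
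\end{proposition}

\begin{proof}
(a) The map $f$ identifies the monoids of weights, so it matches the extremal roots. It follows that $\phi$ matches their root vectors up to scalars. Proposition \ref{spec} now gives the claim when $\be\ne\ga$, and also when $\be=\ga=\be_k$ and $x_k$ is not prime.

There remains the case in which $\be=\be_k$ is not free and its letter $i$ occurs once. It is enough to show that $\be$ is in the span of the other extremal roots, since we can then expand one argument of $(f\be,f\be)$. The functionals $(\om_i,\cdot)$ and $-(w\om_i,\cdot)$ are nonnegative on $\Phi$ and positive on $\be_k$. The first vanishes on $\be_c$ for $c<k$. The second vanishes on $\be_c$ for $c>k$, because $-w^{-1}\be_c=s_{i_N}\cdots s_{i_{c+1}}\al_{i_c}$. So every $\be_c$ with $c\ne k$ lies on a face of the cone that does not contain $\be$, and is a combination of extremal roots other than $\be$. By Lemma \ref{free}, $\be$ is in the span of these $\be_c$.

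(b) There is a bijection $\pi\colon I\to I'$ with $\phi(D_i)\in\KK^*D'_{\pi i}$. Comparing weights and commutation relations in (S2), we get
\[
((1\mp w')\om'_{\pi i},f\mu)=((1\mp w)\om_i,\mu),\qquad\mu\in Q,
\]
for both signs. Their sum gives $(\om'_{\pi i},f\mu)=(\om_i,\mu)$. Hence $f\al_i$ is a positive multiple of $\al'_{\pi i}$. As $f$ is a lattice isomorphism, $f\al_i=\al'_{\pi i}$, and $\pi$ is a diagram isomorphism. The inversion sets of $\pi(w)$ and $w'$ span the same cone. An inversion set contains every positive real root in its cone, so $\pi(w)=w'$.

After replacing $\phi$ by $\Theta_\pi^{-1}\phi$, we may assume that $\phi$ is an automorphism preserving each $R_\mu$. Suppose that it preserves $R_{[j,N]}$. Applying $s_{i_{j-1}}\cdots s_{i_1}$ makes $\be_j$ simple and keeps $\be_{j+1},\dots,\be_N$ positive. So the component of $R_{[j,N]}$ of weight $\be_j$ is $\KK x_j$, and $\phi$ rescales $x_j$. Then $\phi$ commutes up to a scalar with the operator
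\[
\Delta(u)=x_ju-q^{(\be_j,\wt u)}ux_j
\]
on $R_{[j,N]}$. By (C4), $\Delta$ is locally nilpotent on $R_{[j+1,N]}$. If a homogeneous $u$ has top term $u_nx_j^n$ with $u_n\in R_{[j+1,N]}$ and $n>0$, then $\Delta(u)$ has the nonzero top term
\[
q^{(\be_j,\wt u_n)}\bigl(1-q^{n(\be_j,\be_j)}\bigr)u_nx_j^{n+1}.
\]
So $R_{[j+1,N]}$ is spanned by the homogeneous elements killed by a power of $\Delta$, and $\phi$ preserves it. By induction on $j$, $\phi\in\HH$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{iso}.} By Lemma \ref{free} and Theorem \ref{rigid}, any isomorphism and its inverse are homogeneous. Proposition \ref{hom}(a) shows that $f$ is an isometry, and part (b) gives the factorization. It is unique because $f$ determines $\pi$. \qed

\subsection{}\label{final}
\emph{Proof of Theorem \ref{main}.} By Theorem \ref{iso} we may assume that the set $F$ of free letters is nonempty. Let $\phi\in\Aut R$.

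\emph{Step 1: normal elements.} Let $y\ne0$ be normal, with $yu=\tau(u)y$ for $u\in R$. Comparing highest and lowest components for a total order on $Q$ shows that $\tau$ preserves the grading. So each homogeneous component of $y$ is normal and induces $\tau$. By (C1), $y$ is a linear combination of elements $D_\nu$ that all induce $\tau$, and so have the same $\chi_\nu$.

\emph{Step 2: a homogeneous approximation of $\phi$.} Let $\m$ be the ideal generated by the $x_k$. By Theorem \ref{rigid}, $\phi$ preserves $C$ and sends its generators to nonscalar homogeneous elements, which lie in $\m$. For $i\in F$, the element $\phi(D_i)$ is normal, and it is not central by Lemma \ref{center}. So it lies in $\m$ by Step 1. Hence $\phi(\m)=\m$, and $\phi$ acts invertibly on
\[
V=\m/(\m^2+\m\cap C).
\]
The $D_i$ with $i\in F$ form a basis of $V$, and all other $D_\nu$ with $\nu\ne0$ vanish in $V$. There is therefore a permutation $i\mapsto i'$ of $F$ such that $D_{i'}$ occurs in $\phi(D_i)$. By Step 1, $D_{i'}$ and $\phi(D_i)$ induce the same automorphism of $R$.

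Define $\psi$ by $\psi|_C=\phi|_C$ and $\psi(D_i)=D_{i'}$ for $i\in F$. The only relations involving the $D_i$ say that they commute with the other generators up to given scalars. The elements $\phi(D_i)$ satisfy the images of these relations, and replacing them one at a time by the $D_{i'}$ does not affect this. So $\psi$ is an automorphism, and it is homogeneous.

\emph{Step 3: $\rho=\psi^{-1}\phi$ is a product of elementary automorphisms and elements of $\HH$.} The map $\rho$ is the identity on $C$, and $\rho(D_i)$ induces the same automorphism as $D_i$. Thus
\begin{equation}\label{rho}
\rho(D_i)=\sum_{\chi_\nu=\chi_{\om_i}}c_{i,\nu}D_\nu,\qquad i\in F .
\end{equation}
By Lemma \ref{center}, each $\nu\ne\om_i$ in this sum has $\nu_i=0$, so $(i,\nu)$ is an elementary pair. By the same lemma the $\chi_{\om_j}$ admit no nontrivial nonnegative relation. Hence there is a linear function $d$ of $\chi_\nu$ with $d_j:=d(\chi_{\om_j})>0$ for all $j\in I$.

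The matrix $(c_{i,\om_j})_{i,j\in F}$ of $\rho$ on $V$ is invertible, and it is block diagonal with respect to the values of $\chi_{\om_i}$. Using the maps $\varepsilon_{i,\om_j}(c)$ and rescalings of the free generators, we reduce it to the identity and keep the form \eqref{rho}. Then $\rho(D_i)-D_i$ is a combination of elements $D_\nu$ that involve only non-free $D_j$, which lie in $C$, and free $D_j$ with $d_j<d_i$. If $\rho$ fixes all of the latter, then $\rho\prod_{\nu\ne\om_i}\varepsilon_{i,\nu}(-c_{i,\nu})$ fixes $D_i$ and agrees with $\rho$ on the other generators. Treating the $i\in F$ in order of increasing $d_i$ completes the step.

\emph{Step 4: $\psi\in\Gamma_w\HH$.} By Proposition \ref{hom}, it suffices to show that the map $f$ of $\psi$ preserves the lengths of the extremal roots. If it changes the length of $\be$, then $\be$ is free. So is $f\be$, by the same proposition applied to $\psi^{-1}$. This is impossible if all free roots have the same length.

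Let $\g$ be finite dimensional. Since $f$ permutes the extremal roots, we may assume that $\be$ is long and $f\be$ is short. Suppose that there is more than one short simple root. Then two of them are adjacent, and $(\be,\be)=4s$, $(f\be,f\be)=2s$ for some $s$. As all short roots are conjugate, $(f\be,\ga)=-s$ for some root $\ga$. On the other hand, take $\ell$ from Lemma \ref{free} for the root $\be$. Then $Q=\ZZ\be\oplus\ker\ell$, and $\ker\ell$ is rationally spanned by the other extremal roots. So $(f\be,f\mu)=(\be,\mu)\in2s\ZZ$ for $\mu\in\ker\ell$. This gives $(f\be,Q)\subseteq2s\ZZ$, a contradiction. Thus there is only one short simple root. Its letter is the letter of the free root $f\be$, so $w$ is exceptional, contrary to the hypothesis.

This proves the first assertion. The second follows because $\varepsilon_{i,\nu}(c)$ is not homogeneous for $c\ne0$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{JM}.} For $w=w_J$ we have $\Phi=\Phi_J$, every letter occurs in $w$, and $\Gamma_w=\Gamma_J$. If there is no free letter, Theorem \ref{iso} applies. Otherwise, by Lemmas \ref{free} and \ref{nil}, we may assume that $\g$ has type $A_r$ and $w=s_1\cdots s_r$. This element has the eigenvalue $-1$ only for odd $r$, and the eigenspace is then spanned by $\om_1-\om_2+\dots+\om_r$. For an elementary pair, $\om_i-\nu$ is a multiple of this vector with exactly one positive coefficient. As $r>1$, this forces $r=3$. So Theorem \ref{main} gives the conjecture in the remaining cases. \qed

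\begin{remark}\label{left}
For connected diagrams with $|I|\ge2$, the only case not settled above is that of an infinite dimensional $\g$ with free roots of different lengths. Steps 1--3 still show that $\Aut\UU^+[w]$ is generated by the elementary and the homogeneous automorphisms. By Proposition \ref{hom}, the homogeneous automorphisms form an extension of $\HH$ by a finite group of permutations of the extremal roots. We have not identified this finite group in that case.
\end{remark}

\end{document}
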